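# Large-data global regularity for the one-dimensional Euler-alignment system with pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the periodic one-dimensional Euler-alignment system with a singular kernel of order $\alpha\in(3/2,2)$, pressure $\kappa\rho^\gamma$, and no local viscosity. For $\gamma\ge\frac{2\alpha+1}{2\alpha-2}$ we prove that all smooth data with positive density produce a global smooth solution. The solution stays away from vacuum and flocks exponentially. For every smooth pressure law with $P'>0$, we prove that a singularity can occur only through vacuum formation.

## 1. Introduction

On $\mathbb T=\mathbb R/2\pi\mathbb Z$ consider

$$
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2+P(\rho))_x=\rho(x)\,\mathrm{p.v.}\!\int_{\mathbb R}\phi(x-y)\,(u(y)-u(x))\,\rho(y)\,dy .
\end{aligned}\tag{1.1}
$$

Here $\phi(s)=c_\alpha|s|^{-1-\alpha}$ is the kernel of $\Lambda^\alpha=(-\partial_x^2)^{\alpha/2}$. Throughout, $P\in C^\infty(0,\infty)$, $P'>0$, and the data $\rho_0,u_0$ are smooth with $\rho_0>0$.

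### Previous results

Without pressure, all such data give global smooth solutions for $0<\alpha<2$. This was proved by Shvydkoy–Tadmor [16] and Do–Kiselev–Ryzhik–Tan [12]. Their proofs use maximum principles for $u$ and $(u_x-\Lambda^\alpha\rho)/\rho$, and the pressure destroys both.

With pressure, global regularity is known near constant states. See Chen–Tan–Tong [7], Bai–Miao–Tan–Xue [1], Bai–Tan–Xue [2] and, most recently, Choi–Jung [9].

For large data, the best results known to me are those of Constantin, Drivas and Shvydkoy [10]:

* For $5/3<\alpha<2$ and power-law pressure, a solution of (1.1) can be continued *provided* its density stays bounded below.
* The lower bound, and hence global existence, holds if a local viscosity $(\rho^a u_x)_x$ with $0<a<1/2$ is *added* to (1.1).

Large-data regularity for (1.1) itself is listed as open by Chaudhary, Koley and Wiedemann [6], whose measure-valued solutions also assume a lower bound on the density. For local degenerate viscosities, Burtea and Haspot [4] obtain such a bound from a pointwise Oleinik-type estimate.

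### New results

**Theorem 1.** *Let $3/2<\alpha<2$. Suppose that $P(r)=\kappa r^\gamma$ for all sufficiently small $r>0$, where $\kappa>0$ and*

$$
\gamma\ \ge\ \gamma_*(\alpha):=\frac{2\alpha+1}{2\alpha-2}.\tag{1.2}
$$

*Then for all smooth data with $\rho_0>0$, system (1.1) has a unique global smooth solution. Its density is bounded above and away from zero on $\mathbb T\times[0,\infty)$. Moreover, for some $C,c>0$,*

$$
\|\rho(t)-\bar\rho\|_{L^\infty}+\|u(t)-\bar u\|_{L^2}\le Ce^{-ct},
\qquad \bar\rho=\frac1{2\pi}\int\rho_0,\quad \bar u=\frac{\int\rho_0u_0}{\int\rho_0}.
$$

Since $5/2<\gamma_*<4$, the theorem covers every $\gamma\ge4$ for all $\alpha\in(3/2,2)$. For $\alpha\ge7/4$ it covers the monatomic law $P=\kappa\rho^3$. This is the one-dimensional pressure law that Choi and Hwang [8] derive, for less singular weights, from a kinetic alignment model. To my knowledge, Theorem 1 is the first unconditional large-data regularity theorem for (1.1) with pressure.

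**Theorem 2.** *Let $3/2<\alpha<2$, and let $P$ be any smooth pressure law with $P'>0$. If the maximal smooth solution has a finite lifespan $T$, then $\inf_{\mathbb T\times[0,T)}\rho=0$.*

This extends the criterion of [10] from $\alpha>5/3$ to $\alpha>3/2$, and from power laws to general pressures.

The case $\alpha\le3/2$ is not treated. For power laws with $\gamma<\gamma_*$, including the isothermal law, I prove only Theorem 2 and do not exclude vacuum.

### Method

The starting point is the high-frequency mechanism of Bai, Miao, Tan and Xue [1, Proposition 3.1]. In one dimension, with normalized constants, their Lyapunov functional on a high dyadic block is $\|u\|_2^2+\|w\|_2^2$, where $w=u+\partial_x\Lambda^{\alpha-2}\rho$. It shows that the pressure acts as a dissipation of order $2-\alpha$. The velocity then recovers smoothing of the full order $\alpha$ from its own equation.

We use this two-speed structure far from equilibrium, through the exact equation

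$$
(\partial_t+u\partial_x)w+\frac{P'(\rho)}\rho\Lambda^{2-\alpha}w=\frac{P'(\rho)}\rho\Lambda^{2-\alpha}u .
$$

Near vacuum, the smoothing of $u$ is uniform only below the length $\rho^{1/(\alpha-1)}$. Condition (1.2) says that the coefficient on the right compensates for this loss. The outcome is a linear Gronwall inequality for $\int(1+w_x^2)/\rho$.

The variable $w$, its Bresch–Desjardins entropy [3], and the quantity $\int w_x^2/\rho$ appear in [10]. The quantity $w_x$ goes back to [5]. We also use three-point symmetrization as in Melnikov [14] and Prat [15], De Giorgi truncation, and intrinsic scaling in the spirit of DiBenedetto [11].

## 2. Notation and local theory

Set $\sigma=\alpha-1$ and $\beta=2-\alpha$. Then

$$
0<\beta<\tfrac12<\sigma<\tfrac\alpha2,\qquad \sigma+\beta=1,\qquad 1+\beta<\alpha .
$$

Write $\langle x\rangle=1+|x|$ and $D_t=\partial_t+u\partial_x$. Inside an integral in $s$, write $\tilde f=f(x+s)$ and $\delta f=\delta_sf=\tilde f-f$. The symbol $\iint$ means $\int_{\mathbb T}\int_{\mathbb R}ds\,dx$. Define

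$$
\mathcal L_fg=\mathrm{p.v.}\!\int\phi(s)\tilde f\,\delta g\,ds=g\Lambda^\alpha f-\Lambda^\alpha(fg).
$$

The operator $\mathcal L_f$ is symmetric with respect to $f\,dx$, and

$$
\mathcal L_f(\chi g)=\chi\mathcal L_fg+g\mathcal L_f\chi+\int\phi\,\tilde f\,\delta\chi\,\delta g\,ds.\tag{2.1}
$$

With $h'(r)=P'(r)/r$, the momentum equation reads $D_tu+h(\rho)_x=\mathcal L_\rho u$.

Local well-posedness is standard [7, 10]. We give the energy estimate because we need a particular continuation criterion.

**Lemma 2.1.** *There is a unique maximal smooth solution with positive density. It continues past a finite time $T$ if $\rho$ stays in a compact subset of $(0,\infty)$ on $[0,T)$ and*

$$
\int_0^T\big(\|u\|_{H^\alpha}^2+\|\rho_x\|_\infty\big)\,dt<\infty .
$$

*Proof.* If $f$ and $g$ have frequencies $j$ and $l$, the symbol of $\mathcal L_fg$ is $|j|^\alpha-|j+l|^\alpha=O(|l|^\alpha+|l||j+l|^\sigma)$. Functions in $H^\sigma$ have summable Fourier coefficients, so

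$$
\Big|\int\psi\,\mathcal L_fg\Big|\le C\|f\|_2\|g\|_{H^\alpha}\|\psi\|_{H^\sigma}.\tag{2.2}
$$

Since $H^\sigma$ is an algebra, we also have

$$
\int\psi\mathcal L_\rho\psi=-\tfrac12\iint\phi\tilde\rho\,|\delta\psi|^2+\tfrac12\int\psi^2\Lambda^\alpha\rho
\le-c\|\psi\|_{\dot H^{\alpha/2}}^2+C\|\rho\|_{H^1}\|\psi\|_{H^\sigma}^2 .\tag{2.3}
$$

In the variables $u$ and $z=\int_1^\rho\sqrt{P'(r)}\,dr/r$, the Euler part of (1.1) is symmetric hyperbolic. Put $E_m=1+\|(z,u)\|_{H^m}^2$ for $m\ge1$. While $\rho$ stays in a compact subset of $(0,\infty)$, the usual hyperbolic estimate, the Leibniz rule and (2.2)–(2.3) give

$$
E_m'+c\|u\|_{H^{m+\alpha/2}}^2\le C\big(1+\|(\rho_x,u_x)\|_\infty\big)E_m+C\sum_{j=1}^m\|\rho\|_{H^j}\|u\|_{H^{m-j+\alpha}}\|u\|_{H^{m+\sigma}} .
$$

The terms with $j<m$ are at most $CE_{m-1}^{1/2}\|u\|_{H^{m+\sigma}}^2$. The term $j=m$ is at most $\|u\|_{H^{m+\sigma}}^2+C\|u\|_{H^\alpha}^2E_m$. Since $\sigma<\alpha/2$ and $H^\alpha\subset W^{1,\infty}$, interpolation yields

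$$
E_m'\le C_m\big(1+\|u\|_{H^\alpha}^2+\|\rho_x\|_\infty\big)E_m,
$$

where, for $m\ge2$, the constant $C_m$ depends on a bound for $E_{m-1}$.

This estimate also holds for Fourier–Galerkin approximations of $(z,u)$. The case $m=2$ gives a uniform existence time, and induction gives smoothness on that interval. The $L^2$ estimate for differences, using (2.2)–(2.3), gives uniqueness. Under the continuation hypothesis, induction from $m=1$ bounds every $E_m$ on $[0,T)$, so the solution extends. ∎

From now on assume the hypotheses of Theorem 1. Condition (1.2) is equivalent to

$$
\sigma(2\gamma-5)\ge3\beta.\tag{2.4}
$$

It implies

$$
\gamma>\tfrac52,\qquad \sigma(\gamma-2)>\beta,\qquad \nu:=2\gamma-3-(\gamma+1)\frac\beta\sigma>0.\tag{2.5}
$$

For the last inequality, note that $\nu$ increases with $\gamma$ and equals $(2\sigma-1)(\sigma+3)/(2\sigma^2)$ at $\gamma=\gamma_*$.

## 3. The upper bound for the density

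Let $N(s)=s\phi(s)$, and set

$$
k=\partial_x\Lambda^{-\beta}(\rho-\bar\rho)=\frac1\alpha\int N(s)\,\delta_s\rho\,ds,\qquad w=u+k .
$$

Then $k_x=-\Lambda^\alpha\rho$ and $\Lambda^\beta k=\rho_x$. The continuity equation gives $D_tk=-\mathcal L_\rho u$. Therefore

$$
D_tw=-h(\rho)_x=-h'(\rho)\Lambda^\beta(w-u).\tag{3.1}
$$

Let $e\ge0$ satisfy $e''=h'$ and $e(\bar\rho)=e'(\bar\rho)=0$. Define

$$
\Phi=\int\Big(\tfrac12\rho(u^2+w^2)+2e(\rho)\Big),\qquad \mathcal E(f)=\tfrac12\iint\phi\,\rho\tilde\rho\,|\delta f|^2 .
$$

Since $\frac d{dt}\int e(\rho)=\int uP(\rho)_x$, we obtain the balance law of [10]:

$$
\Phi'+\mathcal E(u)+\tfrac12\iint\phi\,\delta\rho\,\delta P(\rho)=0.\tag{3.2}
$$

In particular $\int\rho k^2\le4\Phi(t)\le4\Phi(0)$. The next lemma makes this bound useful without a lower bound on $\rho$.

**Lemma 3.1.** *For every smooth positive $\rho$, one has $\int\rho k^2\ge c\,\|\rho^{3/2}\|_{\dot H^\sigma}^2$, with $c=c(\alpha)>0$.*

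*Proof.* Replace $N$ by $N_\epsilon(s)=c_\alpha s(s^2+\epsilon^2)^{-(1+\alpha)/2}$. The resulting $k_\epsilon$ converges uniformly to $k$. Writing $\rho_i=\rho(x_i)$, we have

$$
\alpha^2\int\rho k_\epsilon^2=\int_{\mathbb T}\int_{\mathbb R^2}N_\epsilon(x_2-x_1)N_\epsilon(x_3-x_1)\,\rho_1\rho_2\rho_3\,dx_2\,dx_3\,dx_1 .
$$

Because $\int N_\epsilon=0$, we may replace $\rho_1\rho_2\rho_3$ by $-A$, where

$$
A=\tfrac13\sum_i\rho_i^3-\rho_1\rho_2\rho_3=\tfrac16\Big(\sum_i\rho_i\Big)\sum_{i<j}(\rho_i-\rho_j)^2 .
$$

Order the three points as $x-a,\ x,\ x+b$ and sum over permutations. The integral becomes

$$
2\int_{\mathbb T}\int_0^\infty\!\!\int_0^\infty\Theta_\epsilon A\,da\,db\,dx,\qquad
\Theta_\epsilon=N_\epsilon(a)N_\epsilon(b)-N_\epsilon(a+b)\big(N_\epsilon(a)+N_\epsilon(b)\big).
$$

For $a\le b$, the mean value theorem gives $|\Theta_\epsilon|\le Ca^{1-\alpha}b^{-1-\alpha}$, and $A\le C_\rho\min(1,b^2)$. The case $b\le a$ is symmetric. So dominated convergence applies, and the limit kernel is

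$$
\Theta_0=c_\alpha^2\,\frac{(a+b)^\alpha-a^\alpha-b^\alpha}{(ab(a+b))^\alpha}>0 .
$$

For $a\le b\le2a$ we have $\Theta_0\ge ca^{-2\alpha}$. Also $A\ge c\,|\rho^{3/2}(x)-\rho^{3/2}(x-a)|^2$. Integrating over this region gives the lower bound $c\int_0^\infty a^{-1-2\sigma}\|\delta_a\rho^{3/2}\|_2^2\,da$, which is the claim. ∎

Since $\sigma>1/2$ and $\rho$ takes the value $\bar\rho$ somewhere, it follows that

$$
\|\rho^{3/2}(t)-\bar\rho^{3/2}\|_{C^{\sigma-1/2}}^2\le C\Phi(t).\tag{3.3}
$$

Thus $\rho\le M$, with $M$ independent of time. On $(0,M]$ we have

$$
P(r)\simeq r^\gamma,\qquad P'(r)\simeq r^{\gamma-1},\qquad |P''(r)|\le Cr^{\gamma-2}.
$$

By Cauchy–Schwarz, $\delta\rho\,\delta P(\rho)\ge c\,|\delta(\rho^{(\gamma+1)/2})|^2$. Hence (3.2) also gives

$$
\int_0^tB\le t+C,\qquad B(t):=1+\|\rho^{(\gamma+1)/2}(t)\|_{\dot H^{\alpha/2}}^2 .\tag{3.4}
$$

In Sections 4–7 the solution is smooth on $[0,T)$, with $T<\infty$. Constants may depend on $\alpha$, $P$, $T$ and the solution on $[0,T/2]$. They are uniform as $t\uparrow T$.

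## 4. The velocity is bounded

**Proposition 4.1.** $U:=\sup_{\mathbb T\times[0,T)}|u|<\infty$.

*Proof.* By the symmetry $(\rho,u)(x)\mapsto(\rho,-u)(-x)$, it suffices to bound $u$ from above. For $\lambda\ge\lambda_0:=\|u_0\|_\infty$, put $\psi=\psi_\lambda=(u-\lambda)_+$. Since $\delta u\,\delta\psi\ge|\delta\psi|^2$,

$$
\frac12\frac d{dt}\int\rho\psi^2+\mathcal E(\psi)\le\int P(\rho)\psi_x.\tag{4.1}
$$

*Step 1: a difference formula.* For smooth periodic $f$, let $I(s)=s^{-1}\int f\,\delta_s\psi$. Then

$$
I(0+)=\int f\psi_x,\qquad I(2s)-I(s)=\frac1{2s}\int\delta_{-s}f\,\delta_s\psi .
$$

Telescope dyadically from $s_0\in[L/2,L]$ and average with respect to $ds_0/s_0$. For every $L>0$ this gives

$$
\Big|\int f\psi_x\Big|\le C\int_0^L\!\!\int_{\mathbb T}\big(|\delta_{-s}f|+\mathbf 1_{s>L/2}|f|\big)|\delta_s\psi|\,dx\,\frac{ds}{s^2}.\tag{4.2}
$$

*Step 2: the pressure term.* Take a smooth partition of unity $\sum_{r\in2^{\mathbb Z}}\vartheta(\cdot/r)=1$ on $(0,\infty)$, with $\operatorname{supp}\vartheta\subset[1/2,2]$. Set

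$$
f_r=\vartheta(\rho/r)P(\rho),\qquad S_r=\{r/4\le\rho\le4r\},\qquad L_r=c_0\,(r^{\gamma+1}/B)^{1/\sigma}.
$$

Sobolev embedding gives $|\delta_s(\rho^{(\gamma+1)/2})|\le CB^{1/2}|s|^{\sigma/2}$. For small $c_0$, the $2L_r$-neighbourhood of $\operatorname{supp}f_r$ therefore lies in $S_r$, and

$$
|\delta_{-s}f_r|+\mathbf 1_{s>L_r/2}|f_r|\le Cr^\gamma(s/L_r)^{\sigma/2}\qquad(0<s<L_r).
$$

Apply (4.2) to $f_r$ with $L=L_r$. The integrand vanishes unless $x$ and $x+s$ both lie in $S_r$. By Young's inequality it is at most

$$
\epsilon\,r^2s^{-1-\alpha}|\delta_s\psi|^2+C_\epsilon\,r^{2\gamma-2}L_r^{-\sigma}s^{2\sigma-2}\big(\mathbf 1_{u>\lambda}+\mathbf 1_{\tilde u>\lambda}\big).
$$

Since $2\sigma>1$, the second term integrates to at most $C_\epsilon r^{2\gamma-2}L_r^{-\beta}\,|S_r\cap\{u>\lambda\}|$. The sets $S_r$ have bounded overlap. Summing over $r$ and taking $\epsilon$ small, we obtain from (4.1)

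$$
\frac d{dt}\int\rho\psi^2+\mathcal E(\psi)\le CB^{\beta/\sigma}\int_{\{u>\lambda\}}\rho^{1+\nu}.\tag{4.3}
$$

*Step 3: iteration.* By (3.3), $\rho\ge\rho(x)/2$ on an interval $J$ of length $l=c\rho(x)^{3/(2\sigma-1)}\le1$ centred at $x$. Sobolev embedding on $J$ gives

$$
\psi(x)^2\le \frac Cl\int_J\psi^2+Cl^\sigma\int_J\int_J\phi(y-y')|\psi(y)-\psi(y')|^2\,dy\,dy' .
$$

With $n=1+3/(2\sigma-1)$, it follows that

$$
\|\rho^n\psi^2\|_\infty\le C\Big(\int\rho\psi^2+\mathcal E(\psi)\Big).\tag{4.4}
$$

Let $\theta=\min(\nu/n,\,1-\beta/\sigma)>0$. For $\lambda'>\lambda$,

$$
\int_{\{u>\lambda'\}}\rho^{1+\nu}\le C(\lambda'-\lambda)^{-2-2\theta}\,\|\rho^n\psi_\lambda^2\|_\infty^\theta\int\rho\psi_\lambda^2 .
$$

Define $Y(\lambda)=\sup_{t<T}\int\rho\psi_\lambda^2+\int_0^T\mathcal E(\psi_\lambda)$. This function is nonincreasing, and it is finite by (3.2). Using (4.3), (4.4), (3.4) and Hölder's inequality in time, we get

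$$
Y(\lambda')\le C(\lambda'-\lambda)^{-2-2\theta}\,Y(\lambda)^{1+\theta}\qquad(\lambda'>\lambda\ge\lambda_0).
$$

By Stampacchia's lemma [13, Chapter II, Lemma B.1], a nonnegative nonincreasing function with this property vanishes at some finite $\lambda$. ∎

## 5. The intrinsic scale and a bound for $w$

For smooth bounded $F$ on $\mathbb R$, define

$$
[F]_*=[F]_{C^\sigma}+\sup_{x,\ L>0}\Big|\int_{|s|<L}N(s)\,\delta_sF(x)\,ds\Big| .
$$

This seminorm is invariant under $F\mapsto\lambda^{-\sigma}F(\lambda\,\cdot)$. Fix an even $\zeta\in C_c^\infty(-\frac12,\frac12)$ with $\zeta\ge0$ and $\int\zeta=1$, and put $\zeta_L=L^{-1}\zeta(\cdot/L)$.

**Lemma 5.1.** *With constants depending only on $\alpha$:*

*(a) $[\rho]_*\le C\|k\|_\infty$.*

*(b) If $|F(0)|+[F]_*\le1$ and $|q|+|q'|+|q''|\le\langle x\rangle^{-1-\alpha}$, then $|\mathcal L_Fq|\le C\langle x\rangle^{-2}$.*

*Proof.* (a) We have $\rho-\bar\rho=-\partial_x\Lambda^{-\alpha}k$. This multiplier has order $-\sigma$, so it maps $L^\infty$ to $C^\sigma$.

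The odd kernel $N^L=\zeta_L*\mathrm{p.v.}N-N\mathbf 1_{|s|>L}$ satisfies $|N^L(s)|\le CL(L+|s|)^{-1-\alpha}$. Moreover,

$$
\int_{|s|<L}N\,\delta\rho\,ds=\alpha(k-\zeta_L*k)+\int N^L\,\delta\rho\,ds .
$$

The last term is bounded by $C[\rho]_{C^\sigma}$.

(b) We have $|F|\le C\langle x\rangle^\sigma$ and

$$
\mathcal L_Fq=\int\phi\,\tilde F\,\big(\delta q-sq'(x)\mathbf 1_{|s|<1}\big)\,ds+q'(x)\int_{|s|<1}N\,\delta F\,ds .
$$

The last term and the contribution of $|s|<1$ are $O(\langle x\rangle^{\sigma-1-\alpha})=O(\langle x\rangle^{-2})$. The rest is bounded by

$$
C\int_{|s|>1}\phi(s)\big(\langle x+s\rangle^{-2}+\langle x+s\rangle^\sigma\langle x\rangle^{-1-\alpha}\big)\,ds\le C\langle x\rangle^{-2}.\qquad∎
$$

### Rescaling

Fix $(x_0,t_0)$ with $T/2\le t_0<T$, and a number

$$
K\ge1+\sup_{t\le t_0}\big(\|u\|_\infty+\|k\|_\infty\big).
$$

Let $\eta\in(0,1)$ be a small constant depending only on $\alpha$, $M$ and $T$. Define

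$$
\varepsilon=\eta/K,\qquad \ell(x,t)=(\varepsilon\rho(x,t))^{1/\sigma}.
$$

We take $\eta$ so small that $\ell\le\min(1/8,T/2)$. With $r=\rho(x_0,t_0)$ and $\ell_0=\ell(x_0,t_0)$, set

$$
(R,V)(x,t)=(\rho/r,\,u)(x_0+\ell_0x,\ t_0+\varepsilon\ell_0t),\qquad (x,t)\in\mathbb R\times[-1,0].
$$

Put $b=\varepsilon V$ and $f=-\varepsilon\,\partial_x\big(h(rR)\big)$. Since $\varepsilon\ell_0=\ell_0^\alpha/r$,

$$
R_t+(bR)_x=0,\qquad V_t+bV_x=\mathcal L_RV+f.\tag{5.1}
$$

Furthermore $R(0,0)=1$, $|V|\le U$, $|b|\le\eta$ and $[R(t)]_*\le C(\alpha)\eta$.

We claim that

$$
|R(x,t)-1|\le C(\alpha)\,\eta\,\big(|x|+|t|^{1/\alpha}\big)^\sigma.\tag{5.2}
$$

Let $S=\max_{[-1,1]\times[-1,0]}R$ and $\lambda=|t|^{1/\alpha}$. By the continuity equation, the time derivative of $(\zeta_\lambda*R)(0,\cdot)$ is bounded by $C\eta S/\lambda$. Together with the spatial Hölder bound, this gives

$$
|R(x,t)-1|\le C\eta\,(|x|^\sigma+S\lambda^\sigma).
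$$

Hence $S\le1+2C\eta S$. For small $\eta$ we get $S\le2$, and (5.2) follows. Decreasing $\eta$, we also have

$$
\tfrac12\le R^{1/\sigma}\le2\quad\text{on }[-8,8]\times[-1,0].\tag{5.3}
$$

**Lemma 5.2.** *$|\Lambda^\beta V(0,0)|\le C$, with $C$ independent of $K$ and $(x_0,t_0)$.*

*Proof.* Let $q_\mu$ be the convolution kernel of $\Lambda^\alpha e^{-\mu\Lambda^\alpha}$ on $\mathbb R$. Then $q_{\lambda^\alpha}(x)=\lambda^{-1-\alpha}q_1(x/\lambda)$. A dyadic decomposition of the symbol shows that $q_1$ and its derivatives are $O(\langle x\rangle^{-1-\alpha})$.

By (5.1),

$$
(RV)_t+J_x=R\,\mathcal L_RV,\qquad J=bRV+\varepsilon r^{-1}P(rR).
$$

Since $P(\rho)\le C\rho$, we have $|RV|+|J|\le CR\le C\langle x\rangle^\sigma$.

For $0<\mu\le1$, test with $\psi=q_{\mu-t}$, which satisfies $\psi_t=\Lambda^\alpha\psi=-\mathcal L_1\psi$. By the symmetry of $\mathcal L_R$,

$$
\frac d{dt}\int RV\psi=\int RV\,\mathcal L_{R-1}\psi+\int J\psi_x .\tag{5.4}
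$$

Put $\lambda=(\mu-t)^{1/\alpha}\le2$. By (5.2), Lemma 5.1(b) applies, up to constants, to $F(x)=\lambda^{-\sigma}(R(\lambda x,t)-1)$ and $q_1$. It gives

$$
|\mathcal L_{R-1}\psi|+|\psi_x|\le C\lambda^{-2-\alpha}\langle x/\lambda\rangle^{-2}.
$$

As $\sigma<1$, the right side of (5.4) is $O((\mu-t)^{-1-1/\alpha})$. At $t=-1$ the integral $\int RV\psi$ is bounded. Therefore $|\int RVq_\mu|\le C\mu^{-1/\alpha}$ at $t=0$.

At the same time, (5.2) gives $\int|(R-1)Vq_\mu|\le C\mu^{-1/\alpha}$. Thus

$$
\Big|\int V(\cdot,0)\,q_\mu\Big|\le C\mu^{-1/\alpha}\qquad(0<\mu\le1).
$$

For $\mu\ge1$ this integral is $O(\mu^{-1})$, because $V$ is bounded. Finally,

$$
\Lambda^\beta V(0,0)=\frac1{\Gamma(1-\beta/\alpha)}\int_0^\infty\mu^{-\beta/\alpha}\Big(\int V(\cdot,0)\,q_\mu\Big)d\mu,
$$

and our bounds are integrable because $0<\beta$ and $1+\beta<\alpha$. ∎

**Proposition 5.3.** *$k$ is bounded on $\mathbb T\times[0,T)$. In particular, $\rho$ is bounded in $C^\sigma$.*

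*Proof.* For $T/2<T'<T$, take $K=1+\sup_{t\le T'}(\|u\|_\infty+\|k\|_\infty)$. On $[T/2,T']$, Lemma 5.2 and (2.5) give

$$
h'(\rho)|\Lambda^\beta u|\le C\rho^{\gamma-2}\ell^{-\beta}\le CK^{\beta/\sigma}\rho^{\gamma-2-\beta/\sigma}\le CK^{\beta/\sigma}.
$$

The maximum principle for (3.1) yields $\|w(t)\|_\infty\le C+CK^{\beta/\sigma}$ for $t\le T'$. Since $u$ is bounded, $K\le C+CK^{\beta/\sigma}$. As $\beta<\sigma$, this bounds $K$ independently of $T'$. ∎

From now on we fix one $K$ that is valid on all of $[0,T)$, and allow constants to depend on it. Thus $\ell$ is a fixed multiple of $\rho^{1/\sigma}$.

## 6. Weighted smoothing

Define

$$
D[g]=\int\phi\,|\delta g|^2\,ds,\qquad D_*[g]=\int\phi\,\frac{|\delta g|^2}{g\tilde g}\,ds,\qquad I=(-8,8).
$$

**Lemma 6.1.** *The rescaled solution satisfies*

$$
\int_{-1/2}^0\int_{-1}^1\big(|\Lambda^\beta V_x|^2+|\Lambda^\alpha V|^2+V_x^2\big)\le C\int_{-1}^0\int_I\big(D[V]+f^2\big),\tag{6.1}
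$$

$$
\int_{-1/2}^0\int_{-1}^1R_x^4\le C\int_{-1}^0\int_I\big(|\Lambda^\alpha R|^2+D_*[R]\big).\tag{6.2}
$$

*Proof.* Let $\chi(x,t)$ be a smooth cutoff that vanishes for $|x|\ge4$ and at $t=-1$, and equals $1$ on $[-2,2]\times[-\frac12,0]$.

*Step 1: subtracting a mean.* Put

$$
\bar V(t)=\frac{\int\zeta RV}{\int\zeta R},\qquad W=V-\bar V,\qquad X(t)^2=\int_I\big(D[V]+f^2\big).
$$

For $|y|\le1$ we have $\langle x\rangle^{-1-\alpha}\le C\phi(x-y)$. Jensen's inequality and (5.3) therefore give $\int W^2\langle x\rangle^{-1-\alpha}\le CX^2$. By Cauchy–Schwarz and $\alpha<2$,

$$
\|W\|_{L^2(I)}+\int|W|\langle x\rangle^{-2}\le CX.\tag{6.3}
$$

From (5.1),

$$
\bar V'\int\zeta R=\int RW\,(b\zeta'+\mathcal L_R\zeta)+\int\zeta Rf .
$$

The function $\mathcal L_R\zeta$ is bounded by Lemma 5.1(b). For $|x|\ge1$ it equals $\int\phi(x-y)R(y)\zeta(y)\,dy=O(\langle x\rangle^{-1-\alpha})$. Hence $R|\mathcal L_R\zeta|\le C\langle x\rangle^{-2}$, and $|\bar V'|\le CX$.

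*Step 2: localization.* By (2.1), $Z=\chi W$ satisfies $Z_t+bZ_x-\mathcal L_RZ=g$, where

$$
g=\chi(f-\bar V')+W(\chi_t+b\chi_x-\mathcal L_R\chi)-\int\phi\,\tilde R\,\delta\chi\,\delta V\,ds .
$$

Since $2\sigma<\alpha$, we have $\int\phi\tilde R^2|\delta\chi|^2ds\le C$ on $I$. So the last term is at most $CD[V]^{1/2}$ there, and $\|g\|_{L^2(I)}\le CX$.

Next, write

$$
\mathcal L_{R-1}Z=-(R-1)\Lambda^\alpha Z+\int\phi\,\delta R\,\big(\delta Z-sZ_x\mathbf 1_{|s|<1}\big)\,ds+Z_x\int_{|s|<1}N\,\delta R\,ds .
$$

We have $\phi|\delta R|\le C(\alpha)\eta|s|^{-2}$ and $\|\delta_sZ-sZ_x\|_2\le C|s|^\alpha\|Z\|_{H^\alpha}$. Minkowski's inequality and (5.2) give

$$
\|\mathcal L_{R-1}Z\|_{L^2(I)}+\|bZ_x\|_2\le C(\alpha)\,\eta\,\|Z\|_{H^\alpha}.
$$

On $I$ we have $Z_t+\Lambda^\alpha Z=g-bZ_x+\mathcal L_{R-1}Z$. Outside $I$ we have $Z_t=0$ and $\|\Lambda^\alpha Z\|_{L^2(\mathbb R\setminus I)}\le C\|Z\|_2\le CX$. Consequently

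$$
\|Z_t+\Lambda^\alpha Z\|_{L^2(\mathbb R)}\le CX+C(\alpha)\,\eta\,\|\Lambda^\alpha Z\|_2 .
$$

Since $Z(-1)=0$, expanding the square shows that $\int_{-1}^0\|\Lambda^\alpha Z\|_2^2\le\int_{-1}^0\|Z_t+\Lambda^\alpha Z\|_2^2$. For $\eta$ small in terms of $\alpha$ alone, we conclude that

$$
\int_{-1}^0\|Z\|_{H^\alpha}^2\le C\int_{-1}^0X^2 .
$$

The three operators in (6.1) have order at most $\alpha$, so this controls their action on $Z$. On $[-1,1]\times[-\frac12,0]$, their action on $(1-\chi)W$ is bounded by $C\int|W|\langle x\rangle^{-2}\le CX$. This proves (6.1).

*Step 3: the density.* Fix $t\in[-\frac12,0]$. Let $\bar R=\int\zeta R$ and $Y=\chi(R-\bar R)$. By (5.3), $\|R-\bar R\|_{L^2(I)}^2\le C\int_ID_*[R]$. Also

$$
\Lambda^\alpha Y=\chi\Lambda^\alpha R+(R-\bar R)\Lambda^\alpha\chi-\int\phi\,\delta\chi\,\delta R\,ds .
$$

On $I$ the last term is at most $CD_*[R]^{1/2}$, because $\int\phi R\tilde R|\delta\chi|^2ds\le C$. Treating $\mathbb R\setminus I$ as before, we get

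$$
\|Y\|_{H^\alpha}^2\le C\int_I\big(|\Lambda^\alpha R|^2+D_*[R]\big).
$$

Finally, $\|Y_x\|_4^2\le C\|Y\|_{C^\sigma}\|Y\|_{H^\alpha}$. This follows by applying $\|\cdot\|_4^2\le\|\cdot\|_\infty\|\cdot\|_2$ to each Littlewood–Paley block and summing, since $\sigma+\alpha>2$. As $\|Y\|_{C^\sigma}\le C$, (6.2) follows. ∎

Set $G=w_x=u_x-\Lambda^\alpha\rho$, and define

$$
\mathcal A=\int\frac1\rho,\qquad \mathcal G=\int\frac{G^2}\rho,\qquad \mathcal D=\int D[u],\qquad \mathcal D_*=\int D_*[\rho],
$$

$$
\mathcal S=\int\Big(\rho^{2\gamma-5}|\Lambda^\beta u_x|^2+\rho^{2\gamma-7}\rho_x^4+\ell^\alpha|\Lambda^\alpha u|^2\Big).
$$

Since $\rho_x=\Lambda^\beta(w-u)$, $\beta<\alpha/2$ and $\rho\le M$,

$$
\|\rho_x\|_2^2\le C(\mathcal G+\mathcal D).\tag{6.4}
$$

**Proposition 6.2.** *For $t<T$,*

$$
\int_0^t\mathcal S\le C+C\int_0^t(\mathcal D+\mathcal D_*+\mathcal G).
$$

*Proof.* We may assume $t\ge T/2$. For $z_0=(x_0,t_0)$, define the boxes

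$$
Q(z_0)=\{|x-x_0|<\ell_0\}\times(t_0-\tfrac12\varepsilon\ell_0,\,t_0],\qquad
Q^*(z_0)=\{|x-x_0|<8\ell_0\}\times[t_0-\varepsilon\ell_0,\,t_0].
$$

By (5.3), $\ell/\ell_0\in[\frac12,2]$ on $Q^*$. Undo the scaling in Lemma 6.1 and divide by $\ell_0^\alpha$. Using $2+2\beta-\alpha=3\beta$, $\ 4-\alpha=3\beta+2\sigma$ and $h'(\rho)\le C$, we find

$$
\int_Q\big(\ell^{3\beta}|\Lambda^\beta u_x|^2+\ell^\alpha|\Lambda^\alpha u|^2+\ell^\beta u_x^2\big)\le C\int_{Q^*}\big(D[u]+\rho_x^2\big),\tag{6.5}
$$

$$
\int_Q\ell^{3\beta}\rho^{-2}\rho_x^4\le C\int_{Q^*}\big(\ell^\beta(u_x-G)^2+D_*[\rho]\big).\tag{6.6}
$$

Cover $\mathbb T\times[T/2,t]$ by boxes $Q(z_i)$, choosing at each step an uncovered point $z_i$ with the largest time coordinate. For $j>i$, either $|x_j-x_i|\ge\ell(z_i)$ or $t_i-t_j\ge\varepsilon\ell(z_i)/2$. The process terminates because $\ell$ has a positive minimum on this compact set.

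If $z\in Q^*(z_i)$, then $\ell(z_i)$ is within a factor of two of $\ell(z)$. The separation of the centres therefore bounds the overlap of the boxes $Q^*(z_i)$ by an absolute constant.

Sum (6.5) and (6.6) over the cover, and use (6.4). The summed form of (6.5) controls the term $\ell^\beta u_x^2$ on the right of (6.6). The interval $[0,T/2]$ contributes a constant. Finally, (2.4) gives $\rho^{2\gamma-5}\le C\ell^{3\beta}$. ∎

## 7. Vacuum does not form

We use the transport formula

$$
\frac d{dt}\int\rho^{-n}g=\int\rho^{-n}\big((n+1)u_xg+D_tg\big),\qquad u_x=G+\Lambda^\alpha\rho.\tag{7.1}
$$

**Lemma 7.1.** *On $[0,T)$,*

$$
\mathcal A'+\mathcal D_*\le\mathcal A+\mathcal G,\tag{7.2}
$$

$$
\frac d{dt}\int\frac{u^2}\rho+\frac14\mathcal D\le C(\mathcal D_*+\mathcal A+\mathcal G),\tag{7.3}
$$

$$
\mathcal G'\le C(\mathcal G+\mathcal S).\tag{7.4}
$$

*Proof.* Write $\omega=h'(\rho)/\rho\simeq\rho^{\gamma-3}$.

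*Proof of (7.2).* We have $2\int\rho^{-1}\Lambda^\alpha\rho=-\mathcal D_*$. So (7.1) gives $\mathcal A'+\mathcal D_*=2\int G/\rho\le\mathcal A+\mathcal G$.

*Proof of (7.3).* By (7.1),

$$
\frac d{dt}\int\frac{u^2}\rho=2\int\frac{u^2G}\rho-2\int\omega u\rho_x+2\int\frac{u^2\Lambda^\alpha\rho+u\mathcal L_\rho u}\rho .
$$

The first term is at most $U^2(\mathcal A+\mathcal G)$. Since $\omega\le C\rho^{-1/2}$, inequality (6.4) bounds the second by

$$
C\mathcal A^{1/2}\|\rho_x\|_2\le\tfrac14\mathcal D+C(\mathcal A+\mathcal G).
$$

For the third term, let $a_\pm=\frac12(\tilde\rho/\rho\pm\rho/\tilde\rho)$. Symmetrizing in $x$ and $x+s$, it equals

$$
\begin{aligned}
&\iint\phi\Big[\delta\rho\;\delta\Big(\frac{u^2}\rho\Big)+\Big(\frac{\tilde\rho}\rho u-\frac\rho{\tilde\rho}\tilde u\Big)\delta u\Big]\\
&\qquad=\iint\phi\Big[-a_+|\delta u|^2-(a_+-1)(u^2+\tilde u^2)+2a_-(u+\tilde u)\,\delta u\Big].
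\end{aligned}
$$

Here $a_+\ge1$ and $a_-^2/a_+\le2(a_+-1)=|\delta\rho|^2/(\rho\tilde\rho)$. By Young's inequality the third term is at most $-\frac12\mathcal D+8U^2\mathcal D_*$. This proves (7.3).

*Proof of (7.4).* Differentiating (3.1) gives

$$
D_tG+u_xG=-h'(\rho)\Lambda^\beta(G-u_x)-h''(\rho)\rho_x^2 .
$$

Hence, by (7.1),

$$
\tfrac12\mathcal G'=-\int\omega G\Lambda^\beta G+\int\omega G\Lambda^\beta u_x-\int\frac{h''(\rho)}\rho G\rho_x^2 .
$$

Since $|h''(\rho)|/\rho\le C\rho^{\gamma-4}$, the last two terms are bounded by $C\mathcal G^{1/2}\mathcal S^{1/2}$.

For the first term, use

$$
\delta(\omega G)\,\delta G=|\delta(\sqrt\omega\,G)|^2-|\delta\sqrt\omega|^2G\tilde G,
\qquad
2|G\tilde G|\le\sqrt{\rho\tilde\rho}\,\Big(\frac{G^2}\rho+\frac{\tilde G^2}{\tilde\rho}\Big).
$$

These give

$$
-\int\omega G\Lambda^\beta G\le C\,\mathcal G\,\sup_x\int\sqrt{\rho\tilde\rho}\;|\delta\sqrt\omega|^2\,\frac{ds}{|s|^{1+\beta}} .\tag{7.5}
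$$

Let $\mu=\min(1,\gamma-2)$. We claim that $\sqrt{\rho\tilde\rho}\,|\delta\sqrt\omega|^2\le C|\delta\rho|^\mu$.

* If $\tilde\rho/\rho\in[\frac12,2]$, the left side is at most $C\rho^{\gamma-4}|\delta\rho|^2\le C|\delta\rho|^\mu$.
* Otherwise, since $\gamma>5/2$, it is at most $C\max(\rho,\tilde\rho)^{\gamma-2}\le C|\delta\rho|^\mu$.

By Proposition 5.3, $|\delta\rho|^\mu\le C\min(1,|s|^{\sigma\mu})$. By (2.5), $\sigma\mu>\beta$. So the supremum in (7.5) is bounded, and (7.4) follows. ∎

Integrating (7.2) and (7.3) in time gives

$$
\mathcal A(t)+\int_0^t(\mathcal D+\mathcal D_*)\le C+C\int_0^t(\mathcal A+\mathcal G).
$$

By (7.4) and Proposition 6.2, $\mathcal G(t)$ obeys the same bound. Gronwall's inequality yields

$$
\sup_{t<T}(\mathcal A+\mathcal G)+\int_0^T\mathcal S<\infty.\tag{7.6}
$$

**Proposition 7.2.** $\inf_{\mathbb T\times[0,T)}\rho>0$.

*Proof.* Let $g=\rho^{-1/2}$, which is bounded in $L^2$ by (7.6). Cauchy–Schwarz gives $-\delta\rho\,\delta(\rho^{-2})\ge8|\delta g|^2$. So (7.1) with $n=2$ yields

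$$
\frac d{dt}\int\rho^{-2}+c\|g\|_{\dot H^{\alpha/2}}^2\le3\int\rho^{-2}G\le3\,\mathcal G^{1/2}\|g\|_\infty\Big(\int\rho^{-2}\Big)^{1/2}.
$$

Since $\alpha>1$, we have $\|g\|_\infty\le C(1+\|g\|_{\dot H^{\alpha/2}})$. Young's and Gronwall's inequalities then give $\int\rho^{-2}\le C$ on $[0,T)$.

Let $r=\min\rho(\cdot,t)$. By Proposition 5.3, $\rho\le2r$ on an interval of length $cr^{1/\sigma}$. Therefore $r^{1/\sigma-2}\le C$. Since $1/\sigma<2$, this bounds $r$ from below. ∎

## 8. Proofs of the theorems

**Proof of Theorem 1.** Suppose the lifespan $T$ is finite. By (3.3) and Proposition 7.2, $\rho$ stays in a compact subset of $(0,\infty)$. Then $\ell$ is bounded below, so (7.6) and Proposition 4.1 give $u\in L^2(0,T;H^\alpha)$. Since $\beta<1/2$,

$$
\|\rho_x\|_\infty=\|\Lambda^\beta k\|_\infty\le C\|k_x\|_2\le C\big(\|G\|_2+\|u_x\|_2\big)\in L^2(0,T).
$$

Lemma 2.1 continues the solution past $T$, a contradiction. So the solution is global.

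For the long-time behaviour, use Galilean invariance to assume $\int\rho u=0$. At any time when $\|\rho-\bar\rho\|_\infty\le\bar\rho/2$, Poincaré's inequality and $\|k\|_2\le C\|\rho\|_{\dot H^{\alpha/2}}$ turn (3.2) into

$$
-\Phi'\ge c\big(\|u\|_{\dot H^{\alpha/2}}^2+\|\rho\|_{\dot H^{\alpha/2}}^2\big)\ge c'\Phi,\tag{8.1}
$$

with constants independent of time.

Since $\Phi\ge0$ is nonincreasing, there are times $t_n\to\infty$ with $\Phi'(t_n)\to0$. By (3.2), $\|\rho^{(\gamma+1)/2}(t_n)\|_{\dot H^{\alpha/2}}\to0$, so $\rho(t_n)\to\bar\rho$ uniformly. Then (8.1) gives $\Phi(t_n)\to0$, and monotonicity gives $\Phi(t)\to0$.

By (3.3), $\rho(t)\to\bar\rho$ uniformly. In particular, the density is bounded below uniformly in time, and (8.1) holds for all large $t$. Thus $\Phi$ decays exponentially, and the stated estimate follows from (3.3) and the definition of $\Phi$. ∎

**Proof of Theorem 2.** Suppose $T<\infty$ and $\rho\ge\underline\rho>0$ on $[0,T)$. Choose a smooth $P_1$ with $P_1'>0$ such that $P_1(r)=r^4$ near $0$ and $P_1'=P'$ on $[\underline\rho/2,\infty)$. The given solution also solves (1.1) with pressure $P_1$.

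Since $4>\gamma_*$, Theorem 1 extends it globally as a solution of the modified system. Its density stays above $\underline\rho/2$ for a short time after $T$. During that time it solves the original system, contradicting the maximality of $T$. ∎
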